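\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dB}{d^\dagger\hat B}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\diamond$\medskip}

\begin{document}

\title{Stationary Solutions of SPDEs and Infinite Horizon BDSDEs\\ with Monotone Coefficients: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Zhang and Zhao: an infinite horizon backward doubly stochastic differential equation with a continuous monotone drift of linear growth has a unique $L^2_\rho$ valued solution, and this solution yields a perfect stationary weak solution of the corresponding stochastic partial differential equation. The backward equation is solved directly on the half line. The partial differential equation, the identity $Z=\sigma^*\nabla u$ and the continuity of $u$ then come from one change of variables along the forward flow. No nonlinear finite horizon theory, comparison theorem or equivalence of norms is needed.
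\end{abstract}

\section{Introduction, Basic Notation and Main Results}

A stationary solution of a stochastic partial differential equation (SPDE) is a random point $V(\omega)$ of the state space that the equation carries in time $t$ to $V(\theta_t\omega)$, where $\theta$ shifts the noise. It takes the place of an equilibrium, and the theory of invariant manifolds starts from one (Arnold \cite{ar}, Mohammed, Zhang and Zhao \cite{mzz}). Zhang and Zhao obtained such points from infinite horizon versions of the backward doubly stochastic differential equations (BDSDEs) of Pardoux and Peng \cite{pp}. They treated Lipschitz coefficients in \cite{zz07}, and drifts that are only continuous and monotone in the unknown in \cite{zz10}.

The proof in \cite{zz10} begins with the existence theorem of Shi, Gu and Liu \cite{sgl}, which rests on a comparison theorem. It continues with a fixed point argument, a limit in the dimension of the noise and a limit in the terminal time. The link with the SPDE is imported from Bally and Matoussi \cite{bm} and from \cite{zz07}. It uses random test functions and the equivalence of norms principle, itself a substantial result (see Yamazaki \cite{ya}). Continuity in time comes from Kolmogorov's criterion, and perfection from \cite{ar,as}. Later papers enlarge the class of coefficients or data \cite{lz,wz,zz13,qt,mpp,ghw}. Those among them that represent weak solutions by BDSDEs still use, as far as we know, the method of \cite{bm}.

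In this paper we prove the main results of \cite{zz10} by a shorter route.
\begin{itemize}
\item For each starting point $x$ the BDSDE is a scalar equation. Its Yosida regularisation is solved on the whole half line by a single contraction, and one a priori estimate gives all the remaining bounds.
\item If $J$ is the Jacobian of the forward flow $X$, then $\int u(s,y)\varphi(y)dy=\int Y^x_s\varphi(X^x_s)J^x_s\,dx$. We apply the product rule to the integrand on the right. The left side does not depend on the Brownian motion $W$ that drives $X$, so the $dW$ term must vanish. This says that $Z=\sigma^*\nabla u$, and what remains is the SPDE. The same change of variables gives the continuity of $u$.
\item The perfect version of $u$ is given by an explicit time average.
\end{itemize}
Several ingredients are borrowed. Yosida approximation is a standard tool for monotone backward equations (Hu \cite{hu}; for finite horizon BDSDEs, Qiu and Tang \cite{qt} and Gao, Hu and Wen \cite{ghw}). The a priori estimate is of the type found in \cite{bd,zz10}, and the Markov property is proved as in \cite{epq}. Transport by the stochastic flow goes back to Kunita \cite{ku94} and \cite{bm}, and Tang \cite{ta} solves backward SPDEs by composing with the inverse flow. Perfection by essential limits is an idea of Walsh \cite{wa}, and the time reversal is that of \cite{zz07}. The main new simplification is the second item, which replaces the whole theory of \cite{bm}.

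The SPDE under study is
\begin{equation}\label{fw}
dv=[\LL v+f(x,v,\sigma^*\nabla v)]dt+g(x,v,\sigma^*\nabla v)dB_t,\qquad
\LL=\tfrac12\sum_{i,j}(\sigma\sigma^*)_{ij}\partial_i\partial_j+b\cdot\nabla .
\end{equation}
Here $B=(\beta_j)_{j\ge1}$ is a sequence of independent two-sided Brownian motions, with shift $(\theta_tB)_s=B_{t+s}-B_t$. The functions $f:\R^d\times\R\times\R^d\to\R$ and $g=(g_j):\R^d\times\R\times\R^d\to\ell^2$ are Borel, and $g\,dB=\sum_jg_jd\beta_j$. The coefficients $b\in C^2(\R^d;\R^d)$ and $\sigma\in C^3(\R^d;\R^{d\times d})$ have bounded derivatives of orders $1,2$ and $1,2,3$ respectively. They may grow linearly, and $\sigma$ may be degenerate. We put $\rho(x)=(1+|x|)^q$ and $L^2_\rho=L^2(\R^d,\rho^{-1}dx)$, and write $\la u,\varphi\ra=\int u\varphi\,dx$ for the unweighted pairing. Reversing time leads to
\begin{equation}\label{bw}
-du=[\LL u+f(x,u,\sigma^*\nabla u)]dt-g(x,u,\sigma^*\nabla u)\dB_t,
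\end{equation}
where $\hat B=(\hat\beta_j)$ is a sequence of independent Brownian motions on $[0,\infty)$ and $d^\dagger$ denotes the backward It\^o integral.

Let $W$ be a $d$-dimensional Brownian motion independent of $\hat B$. We work on the product of their path spaces, with the shift $\hat\theta_t$ acting on both. Let $\F_s$ be the completion of $\F^W_s\vee\F^{\hat B}_{s,\infty}$, where $\F^{\hat B}_{s,\infty}$ is generated by the increments of $\hat B$ after time $s$. A jointly measurable process $\phi$ is \emph{adapted} if $\phi_s$ is $\F_s$ measurable. Fix $K>0$. For a Hilbert space $\mathbb S$, let $M^{2,-K}(\mathbb S)$ consist of the adapted processes with $E\int_0^\infty e^{-Ks}|\phi_s|_{\mathbb S}^2ds<\infty$, and $S^{2,-K}(\mathbb S)$ of the continuous adapted processes with $E\sup_se^{-Ks}|\phi_s|_{\mathbb S}^2<\infty$.

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, and set
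\[
\sigma_0=b-\tfrac12\sum_k(\sigma_k\cdot\nabla)\sigma_k,\qquad D_k\varphi=\dv(\sigma_k\varphi)\quad(0\le k\le d).
\]
Sums over $k$ run from $1$ to $d$. Then $\LL=\sigma_0\cdot\nabla+\frac12\sum_k(\sigma_k\cdot\nabla)^2$. In the sense of distributions, $\la\sigma_k\cdot\nabla u,\varphi\ra=-\la u,D_k\varphi\ra$ and
\begin{equation}\label{Lu}
\la\LL u,\varphi\ra=-\la u,D_0\varphi\ra-\tfrac12\sum_k\la\sigma_k\cdot\nabla u,D_k\varphi\ra .
\end{equation}

\begin{defi}
An adapted process $u$ is a weak solution of \eqref{bw} on $[0,T]$ if $u$ and $\sigma^*\nabla u$ belong to $L^2(\Omega\times[0,T];L^2_\rho)$ and, for all $s\le T$ and $\varphi\in C_c^\infty$, almost surely
\begin{equation}\label{weak}
\la u(s),\varphi\ra=\la u(T),\varphi\ra+\int_s^T\la\LL u+f(\cdot,u,\sigma^*\nabla u),\varphi\ra dr-\int_s^T\la g(\cdot,u,\sigma^*\nabla u),\varphi\ra\dB_r .
\end{equation}
Weak solutions of \eqref{fw} are defined in the same way with forward integrals. We write $v(t,v_0,\omega)$ for one with initial value $v_0$.
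\end{defi}

Let $X^{t,x}$ solve $dX=b(X)ds+\sigma(X)dW$ for $s\ge t$, with $X^{t,x}_s=x$ for $s\le t$. The infinite horizon BDSDE is
\begin{equation}\label{inf}
\begin{split}
e^{-Ks}Y^{t,x}_s={}&\int_s^\infty e^{-Kr}\big[f(X^{t,x}_r,Y^{t,x}_r,Z^{t,x}_r)+KY^{t,x}_r\big]dr\\
&-\int_s^\infty e^{-Kr}g(X^{t,x}_r,Y^{t,x}_r,Z^{t,x}_r)\dB_r-\int_s^\infty e^{-Kr}Z^{t,x}_r\,dW_r .
\end{split}
\end{equation}

\begin{defi}
A solution of \eqref{inf} is a pair $Y^{t,\cdot}\in(S^{2,-K}\cap M^{2,-K})(L^2_\rho)$, $Z^{t,\cdot}\in M^{2,-K}((L^2_\rho)^d)$ such that, for all $s\ge0$ and $\varphi\in C_c^0$, \eqref{inf} holds almost surely when $Y_s^{t,\cdot}$ and each integrand are paired with $\varphi$.
\end{defi}

The first result requires no further assumption on $f$ and $g$.

\begin{thm}\label{general}
Suppose that \eqref{inf} has a unique solution for each $t\ge0$, and that $u(t)=Y^{t,\cdot}_t$ is continuous in $L^2_\rho$ and is a weak solution of \eqref{bw} on every $[0,T]$. Then $u$ has an indistinguishable version satisfying $u(t)\circ\hat\theta_r=u(t+r)$ identically for $t,r\ge0$. Take this version and $\hat B_s=B_{T-s}-B_T$. Then $v_t=u(T-t)$, $0\le t\le T$, does not depend on $T$, and it is a perfect stationary weak solution of \eqref{fw}:
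\[
v_t(\omega)=v_0(\theta_t\omega)=v(t,v_0(\omega),\omega)\quad\text{for all }t\ge0,\text{ a.s.}
\]
\end{thm}

Its hypotheses will be verified under the following conditions.
\begin{description}
\item[(A.1).] There are $M,C,C_g\ge0$ and $0\le\alpha<\frac12$ such that
\begin{align*}
|f(x,y,z)-f(x',y,z')|^2&\le M|x-x'|^2+C|z-z'|^2,\\
|g(x,y,z)-g(x',y',z')|^2&\le M|x-x'|^2+C_g|y-y'|^2+\alpha|z-z'|^2.
\end{align*}
\item[(A.2).] $p>2$ and $\int|x|^p\rho^{-1}(x)dx<\infty$.
\item[(A.3).] $|f(x,y,z)|\le M_0(1+|y|+|z|)$.
\item[(A.4).] $(y-y')(f(x,y,z)-f(x,y',z))\le-\mu|y-y'|^2$, where $2\mu-pK-pC-\frac{p(p-1)}2C_g>0$.
\item[(A.5).] $f(x,\cdot,\cdot)$ is continuous for each $x$.
\item[(A.6).] The Lipschitz constant $L$ of $b$ and $\sigma$ satisfies $K>pL+\frac{p(p-1)}2L^2$.
\end{description}

\begin{thm}\label{bdsde}
Under {\rm(A.1)--(A.6)}, \eqref{inf} has a unique solution for each $t\ge0$, and
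\[
E\sup_{s\ge0}\int e^{-pKs}|Y^{t,x}_s|^p\rho^{-1}(x)dx<\infty .
\]
\end{thm}

\begin{thm}\label{spde}
Under {\rm(A.1)--(A.6)}, $u(t)=Y^{t,\cdot}_t$ has a version that is continuous in $L^2_\rho$ and is a weak solution of \eqref{bw} on every $[0,T]$.
\end{thm}

The three theorems together give the stationary solution.

\begin{cor}\label{main}
Under {\rm(A.1)--(A.6)}, with $\hat B_s=B_{T-s}-B_T$, the process $v_t=Y^{T-t,\cdot}_{T-t}$ is a perfect stationary weak solution of \eqref{fw}.
\end{cor}

\begin{rmk}\rm
These are Theorems 1.7--1.9 and Corollary 1.10 of \cite{zz10}, in the numbering of the arXiv version. There are three differences in presentation.

(i) In \cite{zz10}, (A.1) and (A.4) are integrated inequalities for arbitrary $L^2_\rho$ arguments. Taking arguments that are constant on a ball and zero outside gives the pointwise forms above, with $C_g=\sum_jC_j$ and $\alpha=\sum_j\alpha_j$.

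(ii) Our (A.2) is the integrability of the weight that is stated and used in \cite{zz10}. It means $q>d+p$, which for $d=1$ is the range $p\in(2,q-1)$ given there. The dependence on $d$ cannot be dropped: for $f=1-\mu y$ and $g=0$ the solution is $1/\mu$, which is not in $L^2_\rho$ if $q\le d$. The additional condition on $g(\cdot,0,0)$ in \cite{zz10} is not needed.

(iii) With $\tilde A_j=\frac12\sum_i\partial_i(\sigma\sigma^*)_{ij}$, \eqref{Lu} equals $-\frac12\la\sigma^*\nabla u,\sigma^*\nabla\varphi\ra-\la u,\dv((b-\tilde A)\varphi)\ra$. So \eqref{weak} is formula (1.4) of \cite{zz10}, after correcting the misprinted signs of these two terms.
\end{rmk}

Section \ref{s2} solves the scalar equation, and Section \ref{s3} proves the theorems. The finite horizon existence theorems that serve as intermediate steps in \cite{zz10} are neither used nor reproved. At the end we show that the initial value problem has at most one weak solution, so that $v(t,v_0,\omega)$ is unambiguous under (A.1)--(A.6). Throughout, $c$ denotes a constant that may change from line to line.

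\section{Scalar BDSDEs on the Half Line}\label{s2}

\subsection{Conditions and main results}

Assume (A.1)--(A.6) and fix $t\ge0$. Let $H$ be the space of adapted processes on $[t,\infty)$ with
\[
\|\phi\|^2=E\int_t^\infty e^{-Kr}|\phi_r|^2dr<\infty .
\]
The values lie in $\R$, $\R^d$ or $\ell^2$ according to context. For $Y,Z,F,G\in H$ we write
\begin{equation}\label{eq}
-dY=F\,dr-G\,\dB-Z\,dW
\end{equation}
if $Y$ has a continuous version with $Y_s=Y_T+\int_s^TF\,dr-\int_s^TG\,\dB-\int_s^TZ\,dW$ for all $t\le s\le T$. By Doob's inequality, $\sup_{s\le T}|Y_s|$ is then square integrable, and \eqref{eq} is preserved under limits in $H$. Since $Y\in H$,
\begin{equation}\label{tail}
Ee^{-KT}Y_T^2\to0\quad\text{along some sequence }T\to\infty .
\end{equation}
Multiplying by $e^{-Kr}$ and using \eqref{tail}, we see that \eqref{eq} is equivalent to its discounted form as in \eqref{inf}.

We use the It\^o formula of \cite[Lemma 1.3]{pp}. Let $\zeta$ be a continuous adapted $\R^n$ valued process with $d\zeta=a\,dr+\gamma\,\dB+\delta\,dW$ on a bounded interval, where $a,\gamma,\delta$ are adapted and square integrable and $E\sup|\zeta|^2<\infty$. Then, for $\Phi\in C^2$,
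\[
d\Phi(\zeta)=\Phi'(\zeta)d\zeta+\tfrac12\operatorname{tr}[\Phi''(\zeta)(\delta\delta^*-\gamma\gamma^*)]dr .
\]
It is stated in \cite{pp} for finitely many $\hat\beta_j$. The general case follows by conditioning on $W,\hat\beta_1,\dots,\hat\beta_l$ and letting $l\to\infty$.

\begin{thm}\label{scalar}
For each $\R^d$ valued $X\in H$ there is exactly one pair $(Y,Z)\in H$ with
\begin{equation}\label{sc}
-dY=f(X,Y,Z)dr-g(X,Y,Z)\dB-Z\,dW .
\end{equation}
If $(Y',Z')$ corresponds to $X'$, then, with $c$ independent of $t$,
\begin{align}
E\sup_{s\ge t}e^{-Ks}Y_s^2+\|Y\|^2+\|Z\|^2&\le c\,\big\|1+|X|\big\|^2,\label{b2}\\
E\sup_{s\ge t}e^{-pKs}|Y_s|^p&\le c\,E\int_t^\infty e^{-pKr}(1+|X_r|)^pdr,\label{bp}\\
E\sup_{s\ge t}e^{-Ks}|Y_s-Y'_s|^2+\|Z-Z'\|^2&\le c\,\|X-X'\|^2.\label{stab}
\end{align}
\end{thm}

All the bounds come from the next proposition, which we prove after the theorem.

\begin{prop}\label{apriori}
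Let \eqref{eq} hold, and let $\eta\ge0$ be a process such that
\[
YF\le-\mu Y^2+\sqrt C\,|Y||Z|+\eta(|Y|+\eta),\qquad |G|\le(C_gY^2+\alpha|Z|^2)^{1/2}+\eta .
\]
Then, for $(m,\kappa)=(2,K)$ and for $(m,\kappa)=(p,pK)$,
\[
E\sup_{s\ge t}e^{-\kappa s}|Y_s|^m+E\int_t^\infty e^{-\kappa r}\big(|Y|^m+|Y|^{m-2}|Z|^2\big)dr\le c\,E\int_t^\infty e^{-\kappa r}\eta^mdr .
\]
\end{prop}

\subsection{Existence and uniqueness}

{\em Proof of Theorem \ref{scalar}}. \underline{Uniqueness and estimates}. Apply Proposition \ref{apriori} to a solution with $\eta=c(1+|X|)$, and to the difference of two solutions with $\eta=c|X-X'|$. This gives \eqref{b2}--\eqref{stab}, and hence uniqueness.

\underline{The linear equation}. Let $2\nu>K$ and $F,G\in H$. We claim that
\begin{equation}\label{lin}
-dY=(F-\nu Y)dr-G\,\dB-Z\,dW
\end{equation}
has a unique solution in $H$. By It\^o's formula for $e^{-Kr}Y^2$ and \eqref{tail}, any solution satisfies
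\begin{equation}\label{energy}
(2\nu-K)\|Y\|^2+\|Z\|^2\le2\|Y\|\|F\|+\|G\|^2 .
\end{equation}
Thus the solution is unique and depends boundedly on $(F,G)$. By density we may assume that $F$ and $G$ vanish after some time $T$. In that case put
\[
e^{-\nu s}Y_s=E\Big[\int_s^\infty e^{-\nu r}(F\,dr-G\,\dB)\,\Big|\,\F^W_s\vee\F^{\hat B}_{0,\infty}\Big],
\]
and obtain $Z$ from the martingale representation theorem. Both vanish after $T$. They are adapted because the integral over $[s,\infty)$ does not involve the increments of $\hat B$ before $s$. This is the construction of \cite[Proposition 1.2]{pp}.

\underline{One contraction}. We suppress the argument $X_r$. The function $h(y,z)=f(y,z)+\mu y$ is continuous, nonincreasing in $y$ and $\sqrt C$-Lipschitz in $z$. For $\lambda>0$, let $R_\lambda=R_\lambda(y,z)$ be the unique root of $\lambda(R_\lambda-y)=h(R_\lambda,z)$, and put
\[
h_\lambda(y,z)=h(R_\lambda,z)=\lambda(R_\lambda-y).
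\]
Subtract two instances of the defining equation and multiply by the difference of the roots. Also multiply the equation itself by $R_\lambda-y$. The monotonicity of $h$ then gives
\begin{equation}\label{res}
\lambda|R_\lambda(y,z)-R_\lambda(y',z')|\le\lambda|y-y'|+\sqrt C\,|z-z'|,\qquad|h_\lambda(y,z)|\le|h(y,z)| .
\end{equation}
In particular, $h_\lambda$ is also nonincreasing in $y$ and $\sqrt C$-Lipschitz in $z$.

For $(y,z)\in H$, let $(Y,Z)$ solve \eqref{lin} with $\nu=\mu+\lambda$, $F=\lambda R_\lambda(y,z)$ and $G=g(y,z)$. Denote the differences of two inputs and of their outputs by bars. By \eqref{energy} and \eqref{res},
\[
(2\mu+2\lambda-K)\|\bar Y\|^2+\|\bar Z\|^2\le2\|\bar Y\|\big(\lambda\|\bar y\|+\sqrt C\|\bar z\|\big)+C_g\|\bar y\|^2+\alpha\|\bar z\|^2 ,
\]
and therefore
\[
(\lambda+2\mu-K-2C)\|\bar Y\|^2+\|\bar Z\|^2\le(\lambda+C_g)\|\bar y\|^2+(\tfrac12+\alpha)\|\bar z\|^2 .
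\]
Since $2\mu-K-2C>C_g$ and $\alpha<\frac12$, the map is a contraction for the norm on the left. Its fixed point $(Y^\lambda,Z^\lambda)$ solves \eqref{sc} with $-\mu y+h_\lambda$ in place of $f$.

\underline{The limit $\lambda\to\infty$}. We have $yh_\lambda(y,z)\le yh_\lambda(0,z)\le|y|(M_0+\sqrt C|z|)$. So Proposition \ref{apriori} bounds $(Y^\lambda,Z^\lambda)$ in $H$, uniformly in $\lambda$. Put $a=h_\lambda(y,z)$ and $a'=h_{\lambda'}(y',z)$. Writing $y=R_\lambda-a/\lambda$ and $y'=R_{\lambda'}-a'/\lambda'$, and using the monotonicity of $h$, we get
\[
(y-y')(a-a')\le\Big(\frac{a'}{\lambda'}-\frac a\lambda\Big)(a-a')\le\Big(\frac1\lambda+\frac1{\lambda'}\Big)|aa'| .
\]
By \eqref{res} and (A.3), Proposition \ref{apriori} therefore applies to $(Y^\lambda-Y^{\lambda'},Z^\lambda-Z^{\lambda'})$ with
\[
\eta=c\,(1/\lambda+1/\lambda')^{1/2}\big(1+|Y^\lambda|+|Y^{\lambda'}|+|Z^\lambda|\big).
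\]
Hence $(Y^\lambda,Z^\lambda)$ converges in $H$ to some $(Y,Z)$. Also $R_\lambda(Y^\lambda,Z^\lambda)=Y^\lambda+h_\lambda(Y^\lambda,Z^\lambda)/\lambda\to Y$ in $H$. As $h$ is continuous with linear growth, $h_\lambda(Y^\lambda,Z^\lambda)=h(R_\lambda,Z^\lambda)\to h(Y,Z)$ in measure with uniformly integrable squares, and so in $H$. The same holds for $g$. Thus $(Y,Z)$ solves \eqref{sc}. \fin

{\em Proof of Proposition \ref{apriori}}. Fix $n\ge1$. Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(y)=m(m-1)(|y|\wedge n)^{m-2}$. For $\tau\in[0,1]$, $\psi''(\tau y)$ is nondecreasing in $\tau$ and at least $\tau^{m-2}\psi''(y)$. Integrating in $\tau$ gives
\begin{equation}\label{psi}
2\psi\le y\psi'\le y^2\psi''\le m(m-1)\psi,\qquad\text{and hence}\quad\psi'^2\le c\,\psi\psi''.
\end{equation}
Below, $\psi,\psi',\psi''$ are evaluated at $Y$, and no constant depends on $n$. For small $\eps>0$,
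\begin{gather*}
YF\le-(\mu-C-\eps)Y^2+\tfrac14|Z|^2+c_\eps\eta^2,\qquad
|G|^2\le(1+\eps)(C_gY^2+\alpha|Z|^2)+c_\eps\eta^2 .
\end{gather*}
Multiply the first inequality by $\psi'/Y\in[0,\psi'']$ and the second by $\frac12\psi''$. We also have $c_\eps\psi''\eta^2\le\eps\psi+c'_\eps\eta^m$. This follows from \eqref{psi} if $\eta$ is at most a small multiple of $|Y|$, and from $\psi''\le c|Y|^{m-2}$ otherwise. Now $2(\mu-C)-\kappa-\frac{m(m-1)}2C_g>0$ and $\frac14-\frac\alpha2>0$. So, for $\eps$ small, \eqref{psi} yields an $\eps_0>0$ with
\[
\tfrac12\psi''(|Z|^2-|G|^2)-\kappa\psi-\psi'F\ge\eps_0(\psi+\psi''|Z|^2)-c\eta^m .
\]
It\^o's formula for $e^{-\kappa r}\psi(Y)$ then gives
\begin{multline*}
e^{-\kappa s}\psi(Y_s)+\eps_0\int_s^Te^{-\kappa r}(\psi+\psi''|Z|^2)dr\\
\le e^{-\kappa T}\psi(Y_T)+c\int_s^Te^{-\kappa r}\eta^mdr-\int_s^Te^{-\kappa r}\psi'\,(G\,\dB+Z\,dW).
\end{multline*}
Let $I=E[e^{-\kappa T}\psi(Y_T)+\int_t^Te^{-\kappa r}\eta^mdr]$ and $S=\sup_{t\le s\le T}e^{-\kappa s}\psi(Y_s)$. Since $\psi''$ is bounded, $ES<\infty$ and the stochastic integrals have mean zero. Taking expectations and using the bound on $|G|^2$ once more, we obtain
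\[
E\int_t^Te^{-\kappa r}\big(\psi+\psi''(|Z|^2+|G|^2)\big)dr\le cI .
\]
The Burkholder--Davis--Gundy (BDG) inequality and $\psi'^2\le c\psi\psi''$ now give $ES\le cI+c(ES)^{1/2}I^{1/2}$, so $ES\le cI$. Let $T\to\infty$ along the sequence in \eqref{tail}. Then let $n\to\infty$ by monotone convergence. \fin

\section{Stationary Solutions and the Corresponding SPDEs}\label{s3}

We use the stochastic Fubini theorem in the following form. By the BDG inequality, each stochastic integral is a bounded linear map from the adapted elements of $L^1(\Omega;L^2(dr))$ to $L^1(\Omega)$. It therefore commutes with integration in $x$ whenever the $L^1(\Omega;L^2(dr))$ norm of the integrand is integrable in $x$.

\subsection{Proof of Theorem \ref{general}}

Fix $t$. The sample point consists of three independent parts: $\hat B|_{[0,t]}$, $W|_{[0,t]}$ and $\hat\theta_t\omega$. On $[t,\infty)$ the solution $(Y^{t,\cdot},Z^{t,\cdot})$ does not depend on the first part. The coefficients and integrators of the equation depend only on the third, because $X^{t,x}_{t+s}=X^{0,x}_s\circ\hat\theta_t$. Freeze the second part. By Fubini's theorem, for almost every frozen value, $(Y^{t,\cdot}_{t+s},Z^{t,\cdot}_{t+s})_{s\ge0}$ solves \eqref{inf} with initial time $0$, as a function of $\hat\theta_t\omega$. Uniqueness gives
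\begin{equation}\label{crude}
u(t)=u_0(\hat\theta_t\hat B)\quad\text{a.s.},
\end{equation}
where $u_0$ is a Borel function of $\hat B$ that equals $Y^{0,\cdot}_0$ almost surely. Define
\[
U(\hat B)=\lim_{n\to\infty}n\int_0^{1/n}u_0(\hat\theta_r\hat B)\,dr
\]
if the Bochner integrals exist for large $n$ and converge in $L^2_\rho$, and $U(\hat B)=0$ otherwise. By Fubini's theorem, outside one null set, \eqref{crude} holds for almost every $t$ and $u$ is continuous. Outside this set, for \emph{every} $t\ge0$,
\[
U(\hat\theta_t\hat B)=\lim_{n\to\infty}n\int_t^{t+1/n}u(r)\,dr=u(t).
\]
So $U(\hat\theta_t\hat B)$ is an indistinguishable version of $u$. It is perfectly stationary because $\hat\theta_t\hat\theta_r=\hat\theta_{t+r}$.

Now put $\hat B^T_s=B_{T-s}-B_T$. Then $\hat\theta_{T-t}\hat B^T=\hat B^t$ and $\hat B^t(\omega)=\hat B^0(\theta_t\omega)$. Hence $v_t=U(\hat B^t)$ does not depend on $T$, depends only on the increments of $B$ before time $t$, and satisfies $v_t(\omega)=v_0(\theta_t\omega)$ identically. Comparing Riemann sums shows that $-\int_{T-t}^TG_r\,d^\dagger\hat B^T_r=\int_0^tG_{T-r}\,dB_r$. Thus \eqref{weak} at $s=T-t$ is the weak form of \eqref{fw} for $v$, with initial value $v_0$. \fin

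\subsection{Proof of Theorem \ref{bdsde}}

By It\^o's formula, Gronwall's lemma and (A.6), there is a $K'\in(0,K)$ such that
\begin{equation}\label{X}
E|X^{t,x}_r|^m\le ce^{K'r}(1+|x|^m),\qquad E|X^{s,\xi}_r-X^{s,\xi'}_r|^2\le e^{K'(r-s)}E|\xi-\xi'|^2 .
\end{equation}
Here $m\in\{2,p\}$, $r\ge s$, and $\xi,\xi'$ are square integrable and $\F^W_s$ measurable. For each $x$, let $(Y^{t,x},Z^{t,x})$ be the solution on $[0,\infty)$ given by Theorem \ref{scalar} with $X=X^{t,x}$. By \eqref{stab} and \eqref{X} it is continuous in $x$ in mean square. It therefore has a version that is jointly measurable in $(s,x,\omega)$, with $Y$ continuous in $s$.

The right sides of \eqref{b2} and \eqref{bp} are at most $c(1+|x|^2)$ and $c(1+|x|^p)$. Integrating against $\rho^{-1}dx$ gives all the required bounds. Dominated convergence gives the continuity of $s\mapsto Y^{t,\cdot}_s$ in $L^2_\rho$, and Fubini's theorem gives the tested form of \eqref{inf}.

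Conversely, take any solution of \eqref{inf}, in a jointly measurable version. For almost every $x$ it belongs to $H$. Fubini's theorem, applied with a countable dense set of test functions, shows that for almost every $x$ the identity \eqref{inf} holds $ds\otimes dP$ almost everywhere. For these $x$ it solves \eqref{sc}, so it is the solution just constructed. \fin

\subsection{Proof of Theorem \ref{spde}}

Fix $T$ and write $X^x,Y^x,Z^x$ for the processes with $t=0$. Let $u_0(\hat B,x)$ be a jointly Borel version of $Y^x_0$. Shifting \eqref{sc} by $\hat\theta_s$ and using uniqueness on $[s,\infty)$, we get
\[
Y^{s,x}_s=u_0(\hat\theta_s\hat B,x)=:u(s,x).
\]
In particular, $u$ is independent of $W$.

\underline{Step 1: the gradient bound and the Markov property}. By \eqref{stab} and \eqref{X},
\begin{equation}\label{lip}
E|u(s,x)-u(s,x')|^2\le c|x-x'|^2 .
\end{equation}
The difference quotients of $u_0$ are thus bounded in $L^2(dP\otimes(1+|x|^2)\rho^{-1}dx)$. Taking weak limits, we see that $\nabla u_0$ belongs to this space. As $\sigma$ grows at most linearly and $\hat\theta_s$ preserves $P$, both $u$ and $\sigma^*\nabla u$ lie in $L^2(\Omega\times[0,T];L^2_\rho)$.

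Fix $s$ and $x$. Let $\xi_n=\sum_ix_i1_{A_i}$ be simple $\F^W_s$ measurable random variables that converge to $\xi=X^x_s$ in $L^2$. The factors $1_{A_i}$ pass through both stochastic integrals on $[s,\infty)$. Hence $\sum_i1_{A_i}(Y^{s,x_i},Z^{s,x_i})$ solves \eqref{sc} on $[s,\infty)$ with $X=X^{s,\xi_n}$, while $(Y^x,Z^x)$ solves it with $X=X^{s,\xi}$. By \eqref{stab} and \eqref{X}, $u(s,\xi_n)\to Y^x_s$ in $L^2$. By \eqref{lip} and independence, $u(s,\xi_n)\to u(s,\xi)$ in $L^2$. Therefore
\begin{equation}\label{markov}
Y^x_s=u(s,X^x_s)\quad\text{a.s.}
\end{equation}

\underline{Step 2: change of variables and continuity}. By Kunita's theorem \cite[Section 4.6]{ku90}, $X$ has a continuous version such that every map $X_s:x\mapsto X^x_s$ is a $C^1$ diffeomorphism of $\R^d$, and $\nabla X$ solves the linearised equation. By Liouville's formula, $J^x_s=\det\nabla X^x_s>0$ satisfies the Stratonovich equation
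\begin{equation}\label{liou}
dJ=J\Big(\dv\sigma_0(X)\,ds+\sum_k\dv\sigma_k(X)\circ dW^k\Big).
\end{equation}
Both $\nabla X^x$ and $(1+|X^x|^2)^{-q/2}$ solve linear It\^o equations with bounded coefficients. So every moment of
\[
\Gamma^x=\rho(x)\sup_{s\le T}\frac{J^x_s}{\rho(X^x_s)}
\]
is bounded uniformly in $x$. Moreover, for every bounded $\phi$ with compact support,
\begin{equation}\label{dom}
|\phi(X^x_s)|J^x_s\le c_\phi\,\Gamma^x\rho^{-1}(x)\qquad(s\le T).
\end{equation}

By \eqref{markov} and Fubini's theorem, for each $s$ we have, almost surely, $u(s,y)=Y_s^{X_s^{-1}(y)}$ for almost every $y$. From now on we take this formula as our version of $u$, and we put $z(s,y)=Z_s^{X_s^{-1}(y)}$. The substitution $y=X^x_s$ gives
\begin{equation}\label{cov}
\la u(s),\varphi\ra=\int Y^x_s\,\varphi(X^x_s)J^x_s\,dx,\qquad
\|u(s)\|_{L^2_\rho}^2=\int|Y^x_s|^2\frac{J^x_s}{\rho(X^x_s)}\,dx .
\end{equation}
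Both integrands are continuous in $s$ and are dominated by $c(1+\sup_{s\le T}|Y^x_s|^2)\Gamma^x\rho^{-1}(x)$. By \eqref{bp} and H\"older's inequality, this bound has expectation at most $c(1+|x|^2)\rho^{-1}(x)$, which is integrable. So, almost surely, $u$ is weakly continuous in $L^2_\rho$ and has continuous norm. It is therefore continuous.

\underline{Step 3: the product rule}. For $\varphi\in C^\infty_c$ put $N=\varphi(X)J$. By \eqref{liou},
\[
dN=J\Big(D_0\varphi(X)ds+\sum_kD_k\varphi(X)\circ dW^k\Big).
\]
The same formula applied to $D_k\varphi$ gives the It\^o form
\[
dN=J\,A\varphi(X)\,ds+\sum_kJ\,D_k\varphi(X)\,dW^k,\qquad A=D_0+\tfrac12\sum_kD_k^2 .
\]
Hence, with $f$ and $g$ evaluated at $(X,Y,Z)$,
\[
d(YN)=N(-f\,ds+g\,\dB+Z\,dW)+Y\,dN+\sum_kZ^kJ\,D_k\varphi(X)\,ds .
\]
By \eqref{dom}, every integrand here is at most $c\Gamma^x\rho^{-1}(x)(1+|X^x|+|Y^x|+|Z^x|)$. By the Cauchy--Schwarz inequality and \eqref{b2}, this has norm at most $c(1+|x|)\rho^{-1}(x)$ in $L^1(\Omega;L^2(0,T))$. We may therefore integrate in $x$. Substituting $y=X^x_s$ in each term, we find that $\zeta_s=\la u(s),\varphi\ra$ satisfies
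\begin{equation}\label{key}
d\zeta=a\,ds+\gamma\,\dB+\sum_k\delta_k\,dW^k,
\end{equation}
where
\begin{gather*}
a=-\la f(\cdot,u,z),\varphi\ra+\la u,A\varphi\ra+\sum_k\la z_k,D_k\varphi\ra,\\
\gamma=\la g(\cdot,u,z),\varphi\ra,\qquad\delta_k=\la z_k,\varphi\ra+\la u,D_k\varphi\ra .
\end{gather*}

\underline{Step 4: the $dW$ term vanishes}. Divide $[0,s]$ into $n$ equal intervals $I_i$, write $\Delta_i$ for the increment over $I_i$, and put $Q_n=\sum_i\Delta_i\zeta\,\Delta_iW^k$. The continuous process $\zeta$ is a function of $\hat B$. So, given $\hat B$, the variable $Q_n$ is centred Gaussian with variance at most $s\max_i|\Delta_i\zeta|^2$. Thus $Q_n\to0$ in probability.

Now compute $Q_n$ from \eqref{key}. Let $\epsilon_n(r)=\Delta_iW^k$ for $r\in I_i$, so that $\epsilon_n\to0$ uniformly. The first term of \eqref{key} contributes $\int_0^s\epsilon_na\,dr\to0$. The whole path of $W$ belongs to the backward filtration $\F^W_\infty\vee\F^{\hat B}_{r,\infty}$, so the second term contributes $\int_0^s\epsilon_n\gamma\,\dB$, which tends to $0$ in probability. The contribution of the last term converges to its covariation with $W^k$, which is $\int_0^s\delta_k\,dr$.

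It follows that $\delta_k=0$ for almost every $(s,\omega)$. Letting $\varphi$ run through a countable dense set, we obtain
\[
z_k=\sigma_k\cdot\nabla u,\qquad\text{that is,}\qquad Z^x_s=(\sigma^*\nabla u)(s,X^x_s)\quad\text{a.e.}
\]
In particular $\la u,D_k^2\varphi\ra=-\la z_k,D_k\varphi\ra$. By \eqref{Lu}, this gives $a=-\la\LL u+f(\cdot,u,\sigma^*\nabla u),\varphi\ra$. So \eqref{key} is exactly \eqref{weak}. This proves Theorem \ref{spde}, and with it Corollary \ref{main}. \fin

\subsection{Uniqueness for the initial value problem}

The following complement was not used above. Its proof is the usual mollification argument, as in \cite{dl,ll}.

\begin{prop}
Under {\rm(A.1)--(A.6)}, a weak solution of \eqref{bw} on $[0,T]$ is determined by $u(T)$. Equivalently, a weak solution of \eqref{fw} is determined by its initial value.
\end{prop}

{\em Proof}. Let $w$ be the difference of two solutions, let $z=\sigma^*\nabla w$, and let $F,G$ be the differences of the nonlinear terms. A superscript $\eps$ denotes mollification in $x$. Friedrichs' lemma \cite[Lemma II.1]{dl} states that, for a $C^1$ vector field $V$, the commutator $h\mapsto(V\cdot\nabla h)^\eps-V\cdot\nabla h^\eps$ is bounded on $L^2_{\rm loc}$ uniformly in $\eps$ and tends to $0$ strongly. Hence
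\[
-dw^\eps=\Big(\sigma_0\cdot\nabla w^\eps+\tfrac12\sum_k\sigma_k\cdot\nabla z_k^\eps+F^\eps+o(1)\Big)ds-G^\eps\dB,\qquad\sigma_k\cdot\nabla w^\eps=z_k+o(1),
\]
with errors that tend to $0$ in $L^2(\Omega\times[0,T];L^2_{\rm loc})$. Apply It\^o's formula to $|w^\eps|^2$, pair with $\chi\in C_c^\infty$, integrate by parts and let $\eps\to0$. For almost every $s$ this gives
\[
E\la w(s)^2,\chi\ra=E\int_s^T\Big(\la2wF+|G|^2-|z|^2,\chi\ra-\la w^2,D_0\chi\ra-\sum_k\la wz_k,D_k\chi\ra\Big)dr .
\]
By (A.1) and (A.4), $2wF+|G|^2-|z|^2\le cw^2-(\frac12-\alpha)|z|^2$.

Take $\chi(x)=\chi_0(x/n)(1+|x|^2)^{-q/2}$, where $\chi_0\ge0$ is a cutoff function equal to $1$ near $0$. Uniformly in $n$, the functions $D_k\chi$ and $D_0\chi+\frac12\sum_kD_k(\chi\dv\sigma_k)$ are $O(\rho^{-1})$; in the latter the second derivatives of $\sigma$ cancel. Moreover $\la w^2,D_k(\chi\dv\sigma_k)\ra=-2\la wz_k,\chi\dv\sigma_k\ra$. So the last two terms of the identity are bounded by $c\la w^2+|w||z|,\rho^{-1}\ra$. Letting $n\to\infty$ and using Young's inequality, we get
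\[
E\|w(s)\|^2_{L^2_\rho}\le c\int_s^TE\|w(r)\|^2_{L^2_\rho}dr .
\]
Gronwall's lemma gives $w=0$. \fin

\end{document}
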